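# Optimal Adversarial Robustness of Amplitude-Encoded Quantum Classifiers for Radio Signals

Claude

*Autonomous unpublished manuscript*

## Abstract

Machine learning classifiers of radio modulation can be deceived by weak perturbations. Simulations suggest that quantum variational classifiers (QVCs) resist attacks crafted on classical networks, whereas attacks crafted on QVCs transfer in the other direction. The simulated QVCs nevertheless fail under white-box attacks, and existing certificates do not say how robust the best QVC can be. We answer this question exactly in the limit of long frames, for a family of signals that includes the linear digital modulations. If $F$ is the root fidelity of the two classes' second-moment matrices, the critical perturbation-to-signal ratio is $P_*=(1-F)/2$. Below $P_*$, one explicit observable withstands every attack, white-box or black-box. Above $P_*$, every amplitude-encoded classifier with a bounded number of readouts can be reduced to guessing, whatever its depth, training or classical post-processing. For Gaussian signals, a gradient attack on our observable defeats every classifier above $P_*$, and we prove one-way transferability over arbitrarily wide power ranges. For universal perturbations of single-observable classifiers, the threshold is the trace distance. All results are analytical.

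## I. Introduction

Automatic modulation classification lets a receiver identify a transmission format from the waveform alone. Neural networks perform this task well, but an attacker can mislead them with a perturbation much weaker than the signal [2]. This has motivated the study of quantum classifiers, which showed unexpected resilience in image classification [3].

Wu et al. [1] brought this question to radio signals. In their simulations, amplitude-encoded QVCs largely resisted three attacks generated on a convolutional neural network (CNN), while attacks generated on the QVCs damaged the CNN. Their QVCs remained vulnerable to white-box attacks, and they identified a defense against both kinds of attack as an open direction.

Such a defense cannot be established by testing particular attacks. It needs a guarantee covering all perturbations of a given power, ideally with a proof that the tolerated power cannot be increased.

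**Our contributions:** We give both. The results answer four research questions.

- **RQ1.** *How much adversarial power can a quantum classifier tolerate?* The threshold is $P_*=(1-F)/2$. A closed-form observable attains it (Theorem 1), and no amplitude-encoded quantum or hybrid model with few readouts exceeds it (Theorem 2). Neither result assumes Gaussian signals.
- **RQ2.** *Can one-way transferability be proved?* Yes, for Gaussian signals. Above $P_*$, the attack on our classifier transfers to every model (Theorem 3). It can also defeat the Bayes classifier arbitrarily far below $P_*$, where no attack defeats ours (Theorem 4).
- **RQ3.** *What changes if the attacker cannot observe the frame?* The threshold for a single observable rises to the trace distance, a gain of at least 3 dB (Theorem 5).
- **RQ4.** *Does the guarantee survive implementation?* It extends to unknown channels, approximate encoding, finitely many shots and global depolarizing noise. For circulant covariances, the optimal circuit is a quantum Fourier transform.

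## II. Related Works

Weber et al. [5] and Guan et al. [6] certify a given quantum classifier at a given input from its output probabilities. Ref. [6] also computes exact per-input radii, and Guan and Huang [7] bound such radii under query access. Dowling et al. [8] prove guarantees from contractivity and limited scrambling. Randomized smoothing gives certificates for classical modulation classifiers [9]. These works do not identify the most robust classifier for a task. That choice matters: Krumtünger et al. [4] find quantum models whose brittle features admit classical transfer attacks.

The closest upper bound is due to Fawzi et al. [10]. They bound the robustness of quadratic classifiers by the nuclear distance between second moments, with a factor depending on the classifier's eigenvalues. Wang et al. [11] show that nearby class-averaged states obstruct training under amplitude encoding. We find the exact threshold, which is governed by fidelity, and allow arbitrary post-processing.

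Optimal transport is known to govern unrestricted adversarial classification. Barni and Tondi [12] obtain a transport threshold for memoryless sources, and Refs. [13,14] give general coupling formulas. The explicit Gaussian solutions in Refs. [13–15] concern a shared covariance or one dimension. Radio classes have zero mean and different covariances, and they are usually not Gaussian.

Several of our tools are established. The matrix $M$ below defines both the Fuchs–Caves measurement [16] and the Gaussian transport map [17]. Our completion of the square is the Lagrangian step used in Wasserstein-robust optimization [18]. Theorem 3 uses the midpoint coupling idea of Refs. [13,14]; the new point is that a gradient attack on the optimal quantum classifier realizes it. Theorem 2 rests on a quantitative form of an argument about locally linearly dependent operators [19]. Theorem 5 uses Helstrom's projector [20] and parallels Huber's contamination model [21].

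## III. Adversarial Attacks on Radio Signal Classifiers

A frame is a vector $x\in\mathbb K^d$, where $\mathbb K=\mathbb R$ or $\mathbb C$. A frame of 128 I/Q samples may be regarded as a vector in $\mathbb R^{256}$, as in Ref. [1], or in $\mathbb C^{128}$. We write $x_k$ for a random frame of class $k\in\{0,1\}$. Matrices have entries in $\mathbb K$, and $\|\cdot\|$ is the Euclidean or operator norm.

### A. White-box attack

At perturbation-to-signal ratio (PSR) $P$, the attacker may replace $x$ by any $z$ with $\|z-x\|^2\le P\|x\|^2$. The robust error of a classifier $f$ on class $k$ is

$$
R_k(f,P)=\Pr\big[\exists z:\ \|z-x_k\|^2\le P\|x_k\|^2,\ f(z)\ne k\big].
$$

Its robust accuracy is $1-(R_0+R_1)/2$. This definition covers the fast gradient sign method, projected gradient descent and all adaptive attacks within the budget.

A *universal* perturbation is a vector $r$, independent of the frame given its class, that is added to the frame. Its budget is $\|r\|^2\le P$, with the mean signal energy normalized to one.

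### B. Black-box attack

A black-box attacker computes $z$ from a substitute model. The resulting error is at most $R_k(f,P)$. A bound on $R_k$ therefore covers all classical and quantum substitutes.

## IV. Signal Models and Methods

### A. Signal model

Let $\rho_k=\mathbb E\,x_kx_k^\dagger$. We assume equal mean energies, $\operatorname{tr}\rho_k=1$, and positive definiteness, which receiver noise ensures. Define

$$
F=\operatorname{tr}\big(\rho_0^{1/2}\rho_1\rho_0^{1/2}\big)^{1/2},\qquad
P_*=\frac{1-F}{2},\qquad
\gamma=\max_k\|\rho_k\|.
$$

The number $1/\gamma$ is an effective frame length. For stationary signals with bounded spectral density, $\gamma=O(1/d)$.

Our probability bounds assume that, for some $\kappa\ge1$ and all Hermitian $A$,

$$
\operatorname{Var}(x_k^\dagger Ax_k)\le\kappa\operatorname{tr}[(A\rho_k)^2]. \tag{V}
$$

The right side is at most $\kappa\gamma\operatorname{tr}(A^2\rho_k)$. Substituting $T^\dagger AT$ for $A$ shows that $Tx_k$ also satisfies (V), with second moment $T\rho_kT^\dagger$.

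Appendix A verifies (V), with $\kappa$ independent of $d$, for linear images of independent symbols and noise. This includes Gaussian signals and PSK, QAM, PAM and OFDM through any fixed linear channel. It also includes CPFSK of index $1/2$, through its linear representation [24]. By the *long-frame limit* we mean $\kappa\gamma\to0$ with $F$ fixed.

### B. Quantum classifier

Amplitude encoding prepares the state $z/\|z\|$. An expectation value measured after any subsequent circuit, including ancillas and noise, has the form $\langle O\rangle_z=z^\dagger Oz/\|z\|^2$ for a Hermitian $O$. For real inputs, $O$ may be replaced by its real part.

An *$L$-readout classifier* is a map

$$
f(z)=g\big(\langle O_1\rangle_z,\dots,\langle O_L\rangle_z\big)
$$

with an arbitrary measurable function $g$. This includes QVCs of any depth followed by any classical network. The input $z=0$ counts as an error.

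Put $s_0=-1$ and $s_1=1$. The *sign classifier* $f_H$ outputs $k$ when $s_kz^\dagger Hz>0$, and ties count as errors. Our classifier is $f_*=f_{H_*}$, where

$$
M=\rho_0^{-1/2}\big(\rho_0^{1/2}\rho_1\rho_0^{1/2}\big)^{1/2}\rho_0^{-1/2},
\qquad H_*=(M-I)(M+I)^{-1}.
$$

Since $M$ is positive definite, $\|H_*\|<1$. The circuit measures in an eigenbasis of $M$, assigns the value $(\mu-1)/(\mu+1)$ to eigenvalue $\mu$, and takes the sign of the mean.

Write $M_0=M$ and $M_1=M^{-1}$. Direct multiplication gives

$$
M_k\rho_kM_k=\rho_{1-k},\qquad
\operatorname{tr}(M_k\rho_k)=F,\qquad
\operatorname{tr}(M_k^2\rho_k)=1, \tag{1}
$$

and

$$
T_k:=(I+s_kH_*)^{-1}=\tfrac12(I+M_k). \tag{2}
$$

## V. Results and Discussion

### A. Robustness and attack transferability

Define the certificate $c_k(x)=\tfrac12x^\dagger(I-M_k)x$.

**Theorem 1 (robustness against all attacks).**

(a) *The classifier $f_*$ outputs $k$ at every $z$ with $\|z-x\|^2<c_k(x)$. For any signal laws with second moments $\rho_0,\rho_1$, we have $\mathbb E\,c_k(x_k)=P_*$ for both classes.*

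(b) *Under (V), for $0\le P<P_*$ and both $k$,*

$$
R_k(f_*,P)\le\frac{\kappa\gamma P_*}{(P_*-P)^2}.
$$

*Proof.* Completing the square and using Eq. (2),

$$
s_kz^\dagger H_*z+\|z-x\|^2
=(z-T_kx)^\dagger T_k^{-1}(z-T_kx)+c_k(x). \tag{3}
$$

The first term on the right is nonnegative, which proves the certificate. Its mean is $(1-F)/2$ by Eq. (1).

For (b), put $\delta=P_*-P$, $a=1-2P$ and $A=(aI-M_k)/2$. Then $c_k(x)-P\|x\|^2=x^\dagger Ax$, so an attack can succeed only if $x_k^\dagger Ax_k\le0$. This variable has mean $\delta$. By Eq. (1) and $\delta\le P_*$,

$$
\operatorname{tr}(A^2\rho_k)=\frac{(a-F)^2+1-F^2}{4}
=\delta^2+P_*(1-P_*)\le P_*.
$$

Its variance is therefore at most $\kappa\gamma P_*$, and Chebyshev's inequality completes the proof. ∎

Part (a) needs no statistical model and holds at every frame length. In particular, it applies to any dataset of normalized frames whose empirical second moments are nonsingular.

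The next result shows that depth, adversarial training and classical post-processing cannot improve on $P_*$.

**Theorem 2 (optimality).** *Assume (V), and let $0<\varepsilon\le1/4$. At PSR $(\sqrt{P_*}+5\varepsilon)^2$, every $L$-readout classifier has robust accuracy at most*

$$
\frac12+\frac{3\kappa\gamma(L+1)^3}{\varepsilon^4}.
$$

The proof is in Appendix C. The attacker first applies $T_k$, which equalizes the second moments of the classes. This alone does not suffice, because $g$ may exploit arbitrarily small fluctuations of the readouts. We construct a further small perturbation that makes the readout distributions exactly equal.

In the long-frame limit, the best robust accuracy thus tends to $1$ below $P_*$ and to $1/2$ above it. One readout is as good as any number $L=o((\kappa\gamma)^{-1/3})$.

For a fixed number of classes, use one observable per pair and output the class that wins all its comparisons. A union bound in Theorem 1, together with Theorem 2 for the closest pair, shows that the threshold for vanishing error is $\min_{j\ne k}(1-F_{jk})/2$.

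This also exposes a limit of the architecture. QPSK, 8PSK and 16-QAM with the same pulse, power and channel have equal second moments. For these classes $P_*=0$, so no model with a bounded number of readouts tolerates any fixed positive PSR on long frames.

**Comparison with earlier certificates.** Let $D=\frac12\|\rho_1-\rho_0\|_1$. For a two-outcome measurement with probability gap $y$, the probability-based certificates of Refs. [5,6] cover infidelity, and hence PSR, up to $(1-\sqrt{1-y^2})/2$.

If $\|H\|\le1$, then $\operatorname{tr}H(\rho_1-\rho_0)\le2D$. In the long-frame limit, the gap for one class therefore concentrates at a value no larger than $D$. Whichever classifier is used, those certificates cannot cover both classes beyond

$$
\tfrac12\big(1-\sqrt{1-D^2}\big)\le P_*,
$$

where we used the inequalities $1-F\le D\le\sqrt{1-F^2}$ [23].

The improvement is unbounded. Let the classes be flat on each of two bands, with band energies approaching $(1,0)$ and $(1-b,b)$. For small $b$, the earlier bound is about $b^2/4$, while $P_*$ is about $b/4$.

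**Transferability.** Consider the attack on $f_*$ that minimizes $s_kz^\dagger H_*z+\|z-x\|^2$, an objective of Carlini–Wagner type [22]. By Eq. (3), its solution is $T_kx$. It is the limit of the gradient iteration $z\leftarrow x-s_kH_*z$ and uses no information about any other model. Below, "Gaussian" means centered real or circular complex Gaussian.

**Theorem 3 (transfer to every classifier).** *Let the classes be Gaussian and let $P_*<P\le1$. Apply $x\mapsto T_kx$ whenever it is within budget. Every classifier, classical or quantum, then has accuracy at most*

$$
\frac12+\frac{2\kappa\gamma P}{(P-P_*)^2}.
$$

*Proof.* By Lemma 2 in Appendix B, $T_0x_0$ and $T_1x_1$ have the same covariance, and hence the same law. Any classifier has accuracy at most $1/2$ on them. The same lemma bounds the probability of exceeding the budget. ∎

For Gaussian signals, $f_*$ therefore has the best threshold among all classifiers.

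To exhibit asymmetry at a common power, we compare $f_*$ with the Bayes classifier, which has the best possible clean accuracy. Take a half-band signal with leakage $0<\eta<1/2$ and a full-band signal:

$$
\rho_0=\frac2d\operatorname{diag}\big((1-\eta)I_{d/2},\ \eta I_{d/2}\big),\qquad \rho_1=\frac Id.
$$

Here $F=(\sqrt{1-\eta}+\sqrt\eta)/\sqrt2$.

**Theorem 4 (one-way transfer).** *For these Gaussian classes, suppose $0<t<1$ satisfies*

$$
\frac{t^2}{8}\Big(\frac1\eta-2\Big)>1+\ln\frac1{4\eta(1-\eta)}. \tag{4}
$$

*Fix $P\in(t^2P_*,P_*)$ and let $d\to\infty$. With probability tending to one, the scaled attack $z=x_0+t(T_0-I)x_0$ is within budget and is misclassified by the Bayes classifier. At the same PSR, the robust accuracy of $f_*$ tends to one.*

*Proof.* Let $E_1,E_2$ be the energies of $z$ in the two bands. The likelihood-ratio test outputs 1 when

$$
\Big(\frac1{1-\eta}-2\Big)E_1+\Big(\frac1\eta-2\Big)E_2>\ln\frac1{4\eta(1-\eta)}.
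$$

The attack attenuates the first band. It multiplies amplitudes in the second by at least $t/(2\sqrt{2\eta})$. By the law of large numbers, the limiting energies obey $E_1\le1$ and $E_2\ge t^2/8$, and the PSR tends to $t^2P_*$. The coefficient of $E_1$ exceeds $-1$, so Eq. (4) forces the output 1. The last claim follows from Theorem 1. ∎

For example, $\eta=10^{-4}$ and $t=0.1$ satisfy Eq. (4). Transfer is then one-way from $-28.4$ dB to $-8.5$ dB. As $\eta\to0$, we may take $t^2=O(\eta\ln(1/\eta))$, so the interval grows without bound.

The reason is visible in the weights. If the classes have powers $q_0,q_1$ in a frequency bin, the Bayes rule weights that bin by $1/q_0-1/q_1$, which diverges in nearly empty bins. Our classifier uses the bounded weight $(\sqrt{q_1}-\sqrt{q_0})/(\sqrt{q_1}+\sqrt{q_0})$.

**Theorem 5 (universal perturbations).** *Assume (V) and $D>0$. Let $\Pi$ project onto the positive eigenspace of $\rho_1-\rho_0$, and put $\tau=\operatorname{tr}(\Pi\rho_1)/(1+D)$.*

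(a) *If $P<D$, the sign classifier of $\Pi-\tau I$ has error at most $40\kappa\gamma/[D^2(D-P)^2]$ under every universal perturbation.*

(b) *If $D<P\le1$, every sign classifier admits a fixed $r$ with $\|r\|^2\le P$ that causes error at least $1-40\kappa\gamma/(P-D)^2$ on one class.*

*Proof.* Condition on $r$. For $\|H\|\le1$, write

$$
(x_k+r)^\dagger H(x_k+r)=\operatorname{tr}(H\rho_k)+r^\dagger Hr+\xi.
$$

Then $\mathbb E\xi^2\le2\operatorname{Var}(x_k^\dagger Hx_k)+8r^\dagger H\rho_kHr\le10\kappa\gamma$.

(a) For $H=\Pi-\tau I$, we have $\operatorname{tr}(H\rho_1)=\tau D$ and $\operatorname{tr}(H\rho_0)=-(1-\tau)D$. Also $-\tau P\le r^\dagger Hr\le(1-\tau)P$. Since $D\le\operatorname{tr}(\Pi\rho_1)\le1$, both $\tau$ and $1-\tau$ are at least $D/2$. An error thus requires $|\xi|\ge D(D-P)/2$, and Markov's inequality applies.

(b) A semidefinite $H$ always fails on one class. Otherwise, rescale $H$ so that its extreme eigenvalues $h_+$ and $-h_-$ satisfy $h_++h_-=1$. Then $\operatorname{tr}H(\rho_1-\rho_0)\le D$, so

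$$
[\operatorname{tr}(H\rho_0)+Ph_+]+[Ph_--\operatorname{tr}(H\rho_1)]\ge P-D.
$$

One bracket is at least $(P-D)/2$. Let $r$ be $\sqrt P$ times the corresponding unit eigenvector. A correct decision on that class then requires $|\xi|\ge(P-D)/2$. ∎

Since $D\ge2P_*$, hiding the frame from the attacker at least doubles the tolerable power.

### B. Classification accuracy with short circuits and unknown channels

**Short circuits.** Fix any unitary $U$, and let $q_k(j)=(U\rho_kU^\dagger)_{jj}$. Replace $M$ by $U^\dagger\operatorname{diag}(\sqrt{q_1/q_0})\,U$. The two trace identities in Eq. (1) then hold with $F$ replaced by

$$
F_U=\sum_j\sqrt{q_0(j)q_1(j)}.
$$

The proof of Theorem 1 uses only those identities and positivity of $M$. It therefore holds with threshold $(1-F_U)/2$.

If both complex covariances are circulant, the quantum Fourier transform diagonalizes them and gives $F_U=F$. For 128 complex samples, it uses 7 Hadamard and 21 controlled-phase gates, with bit reversal done classically. The 30-layer circuit of Ref. [1] uses 960 gates. Both counts exclude encoding.

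**Unknown channels.** A mixture over fading or frequency offsets need not satisfy (V), even when each channel state does. A single observable still suffices.

**Proposition 1.** *Let $K_0,K_1$ be compact convex sets of positive definite, unit-trace matrices. Build $f_*$ from a pair $(\rho_0,\rho_1)$ maximizing $F$ over $K_0\times K_1$. For any class-$k$ law satisfying (V) with second moment $\rho\in K_k$, and any $P<P_*$,*

$$
R_k(f_*,P)\le\frac{\kappa\|\rho\|(1+\|M_k\|)}{4(P_*-P)^2}.
$$

*Proof.* The gradient of $F$ in its first argument is $X/2$, where

$$
X=\rho_1^{1/2}(\rho_1^{1/2}\rho_0\rho_1^{1/2})^{-1/2}\rho_1^{1/2}.
$$

The equation $X\rho_0X=\rho_1$ has a unique positive solution, so $X=M_0$. By symmetry, the gradient in the second argument is $M_1/2$. First-order optimality gives $\operatorname{tr}(M_k\rho)\le F$ on $K_k$.

For the matrix $A$ in the proof of Theorem 1, it follows that $\operatorname{tr}(A\rho)\ge P_*-P$ and

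$$
4\operatorname{tr}(A^2\rho)\le1+\operatorname{tr}(M_k^2\rho)\le1+\|M_k\|.
$$

Chebyshev's inequality gives the claim. ∎

The bound can be averaged over any distribution of channel states.

### C. Data stealthiness

Doubling the perturbation in Theorem 3 gives $z=M_kx_k$, at mean power $4P_*$. For Gaussian classes, Eq. (1) shows that $z$ has exactly the law of a clean frame from the other class. Every detector applied to the received frame therefore flags it at the same rate as such a clean frame. This includes the Kolmogorov–Smirnov test used in Ref. [1].

The squared Wasserstein distance between these Gaussian laws is $2(1-F)=4P_*$ [17]. No exact impersonation uses less mean power.

### D. Effects of quantum noise and approximate encoding

Suppose the encoder prepares a pure state whose squared overlap with the intended state is at least $F_{\rm enc}$. Suppose also that global depolarization of known strength $\lambda<1$ precedes measurement. The receiver averages $S$ shots and compares the result with $\lambda\operatorname{tr}(H_*)/d$.

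**Proposition 2.** *Assume (V) and*

$$
\alpha:=\arcsin\sqrt P+\arccos\sqrt{F_{\rm enc}}<\arcsin\sqrt{P_*}.
$$

*Put $\delta=P_*-\sin^2\alpha$. Under any attack of PSR at most $P$, the error is at most*

$$
\frac{4\kappa\gamma P_*}{\delta^2}+\exp\Big(-\frac{S(1-\lambda)^2\delta^2}{8}\Big).
$$

*Proof.* By the triangle inequality for the Fubini–Study angle, the prepared state is within angle $\alpha$ of the clean frame $x$. Let $z$ be the projection of $x$ onto that state. Then $\|z\|\le\|x\|$ and $\|z-x\|^2\le\|x\|^2\sin^2\alpha$.

The proof of Theorem 1 gives $c_k(x)>(P_*-\delta/2)\|x\|^2$, except with probability $4\kappa\gamma P_*/\delta^2$. Equation (3), which also holds for complex $z$, then gives $s_k\langle H_*\rangle_z>\delta/2$. After the known offset is subtracted, depolarization multiplies this margin by $1-\lambda$. Hoeffding's inequality for outcomes in $[-1,1]$ gives the second term. ∎

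Global depolarization thus costs shots but leaves the threshold unchanged. The number of shots needed is independent of $d$. Encoding error consumes part of the certified angle.

## VI. Conclusions

We have determined the optimal adversarial threshold of amplitude-encoded classifiers with few readouts and constructed a classifier attaining it. This strengthens the black-box resistance observed in Ref. [1] to an optimal guarantee against all attacks. For Gaussian signals, the same construction yields an attack that transfers to every classifier.

We ran no experiments and make no claim about the particular CNN or dataset of Ref. [1]. The probability bounds are intended for long frames. At 128 samples they can be loose, and Theorem 2 is vacuous, although Theorem 1(a) still applies. Our classifier can also be evaluated classically in $O(d^2)$ operations, so its robustness does not imply a computational quantum advantage.

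Three directions remain open:

- Sharpen the finite-length bounds, and determine whether (V) holds for general continuous-phase modulations such as GFSK.
- Find the thresholds for data re-uploading and multi-copy encodings. These escape Theorem 2 and may robustly separate constellations with equal second moments.
- Extend Proposition 2 to local noise after each gate.

## References

1. Y. Wu, E. Adermann, C. Thapa, S. Camtepe, H. Suzuki and M. Usman, *Radio signal classification by adversarially robust quantum machine learning*, arXiv:2312.07821.
2. M. Sadeghi and E. G. Larsson, IEEE Wireless Commun. Lett. **8**, 213 (2019).
3. M. T. West et al., Phys. Rev. Research **5**, 023186 (2023).
4. M. Krumtünger, M. Sevior and M. Usman, arXiv:2604.15552.
5. M. Weber, N. Liu, B. Li, C. Zhang and Z. Zhao, npj Quantum Inf. **7**, 76 (2021).
6. J. Guan, W. Fang and M. Ying, *Robustness verification of quantum classifiers*, CAV (2021).
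7. J. Guan and M. Huang, arXiv:2609.11637.
8. N. Dowling et al., arXiv:2405.10360.
9. W. Zhang, M. Zhong, R. Tandon and M. Krunz, arXiv:2410.06339.
10. A. Fawzi, O. Fawzi and P. Frossard, arXiv:1502.02590.
11. X. Wang, Y. Wang, B. Qi and R. Wu, arXiv:2503.01545.
12. M. Barni and B. Tondi, arXiv:1407.3704.
13. A. N. Bhagoji, D. Cullina and P. Mittal, arXiv:1909.12272.
14. M. S. Pydi and V. Jog, arXiv:1912.02794.
15. C. Dan, Y. Wei and P. Ravikumar, arXiv:2006.16384.
16. C. A. Fuchs and C. M. Caves, Open Syst. Inf. Dyn. **3**, 345 (1995).
17. M. Gelbrich, Math. Nachr. **147**, 185 (1990); R. Bhatia, T. Jain and Y. Lim, Expo. Math. **37**, 165 (2019).
18. V. A. Nguyen, S. Shafieezadeh-Abadeh, D. Kuhn and P. Mohajerin Esfahani, arXiv:1911.03539.
19. S. A. Amitsur, Trans. Amer. Math. Soc. **114**, 210 (1965); M. Brešar and P. Šemrl, ibid. **351**, 1257 (1999).
20. C. W. Helstrom, *Quantum Detection and Estimation Theory* (1976). For its use in classification, see R. Giuntini et al., arXiv:2104.00971.
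21. P. J. Huber, Ann. Math. Statist. **36**, 1753 (1965).
22. N. Carlini and D. Wagner, IEEE Symposium on Security and Privacy (2017).
23. C. A. Fuchs and J. van de Graaf, IEEE Trans. Inf. Theory **45**, 1216 (1999).
24. P. A. Laurent, IEEE Trans. Commun. **34**, 150 (1986).

## Appendix A: Signals satisfying the variance condition

**Lemma 1.** *Let $x=\sum_iG_iu_i$, where the $u_i$ are independent centered random vectors with $\mathbb E\,u_iu_i^\dagger=I$ and $\mathbb E\|u_i\|^4\le\mu_4$. Then (V) holds with $\kappa=\max(2,\mu_4)$.*

*Proof.* Let $G=(G_1,G_2,\dots)$, and let $B=G^\dagger AG$ have blocks $B_{ij}$. Then

$$
x^\dagger Ax-\mathbb E\,x^\dagger Ax
=\sum_i(u_i^\dagger B_{ii}u_i-\operatorname{tr}B_{ii})
+\sum_{i<j}2\operatorname{Re}u_i^\dagger B_{ij}u_j.
$$

Independence and centering make distinct summands uncorrelated. In terms of the Frobenius norm, their variances are at most $\mu_4\|B_{ii}\|_{\rm F}^2$ and $4\|B_{ij}\|_{\rm F}^2$, respectively. The total is at most $\kappa\|B\|_{\rm F}^2=\kappa\operatorname{tr}[(AGG^\dagger)^2]$, and $GG^\dagger=\mathbb E\,xx^\dagger$. ∎

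In the real encoding, the I and Q parts of a symbol form one vector $u_i$. They need not be independent of each other.

## Appendix B: The midpoint attack

**Lemma 2.** *The vectors $z_k=T_kx_k$ have a common second moment $\omega$, with $\|\omega\|\le\gamma$ and $\operatorname{tr}\omega\le1$. Under (V), for $P_*<P\le1$,*

$$
\Pr\big[\|z_k-x_k\|^2>P\|x_k\|^2\big]\le\frac{2\kappa\gamma P}{(P-P_*)^2}.
$$

*Proof.* Since $T_1M=T_0$, Eq. (1) gives $T_1\rho_1T_1=T_0\rho_0T_0=:\omega$. Its trace is $(1+F)/2$. Moreover, $\|M_k\rho_k^{1/2}\|^2=\|\rho_{1-k}\|\le\gamma$, so

$$
\big\|\tfrac12(M_k\pm I)\rho_k^{1/2}\big\|^2\le\gamma. \tag{5}
$$

The plus sign gives $\|\omega\|\le\gamma$.

Put $B=(M_k-I)^2/4$, so that $\|z_k-x_k\|^2=x_k^\dagger Bx_k$. Equation (1) gives $\operatorname{tr}(B\rho_k)=P_*$, and Eq. (5) gives $\|\rho_k^{1/2}B\rho_k^{1/2}\|\le\gamma$. Since $\operatorname{tr}(B\rho_k^2)\ge0$,

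$$
\operatorname{tr}\big[((B-PI)\rho_k)^2\big]\le\gamma P_*+\gamma P^2\le2\gamma P.
$$

The variable $x_k^\dagger(B-PI)x_k$ has mean $P_*-P$. Condition (V) and Chebyshev's inequality complete the proof. ∎

## Appendix C: Proof of Theorem 2

Give $\mathbb K^d$ the real inner product $(u,v)=\operatorname{Re}u^\dagger v$. Part (ii) of the following lemma is the classical maximal-rank argument [19]. Part (iii) is the quantitative addition that we need.

**Lemma 3.** *Let $\mathcal S$ be a real vector space of Hermitian matrices, with $I\in\mathcal S$ and $\dim\mathcal S\le m$. There are a unit vector $p$ and $A_1,\dots,A_\ell\in\mathcal S$, with $\ell\le m$, such that the vectors $e_i=A_ip$ are orthonormal and their real span $W$ has these properties:*

(i) *$\mathcal Sp=W$.*

(ii) *If $N\in\mathcal S$ and $Np=0$, then the range of $N$ lies in $W$.*

(iii) *$|(v,A_iq)|\le m$ for all unit vectors $v,q\perp W$.*

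*Proof.* Let $\ell=\max_u\dim_{\mathbb R}\mathcal Su$. Choose $A_1,\dots,A_\ell$ whose images of some vector are independent. Let $p$ maximize the $\ell$-dimensional volume spanned by $A_1p,\dots,A_\ell p$ over unit vectors.

An invertible real recombination of the $A_i$ multiplies this volume function by a constant. We may therefore make the $e_i$ orthonormal while keeping $p$ a maximizer. The volume is then at most one on the whole unit sphere. Maximality of $\ell$ gives (i).

For (ii), suppose $Np=0$ and $Nq\notin W$. For small real $t\ne0$, the vectors

$$
A_1(p+tq),\ \dots,\ A_\ell(p+tq),\ t^{-1}N(p+tq)=Nq
$$

are independent. This contradicts the definition of $\ell$.

For (iii), note that $p\in W$ because $I\in\mathcal S$. Hence $p_\theta=p\cos\theta+q\sin\theta$ is a unit vector. Set $v_i=v$ and $v_j=e_j$ for $j\ne i$, and define

$$
\phi(\theta)=\det\big[(v_j,A_np_\theta)\big]_{j,n=1}^{\ell}.
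$$

The $v_j$ are orthonormal, so the volume bound gives $|\phi|\le1$. The function $\phi$ is a trigonometric polynomial of degree at most $\ell$. Bernstein's inequality, $\sup|\phi'|\le\ell\sup|\phi|$, thus gives $|\phi'(0)|\le\ell$.

At $\theta=0$, the matrix is the identity with row $i$ replaced by zero. Consequently $\phi'(0)=(v,A_iq)$. ∎

*Proof of Theorem 2.* Apply Lemma 3 to $\mathcal S=\operatorname{span}_{\mathbb R}(I,O_1,\dots,O_L)$, with $m=L+1\ge2$. By (i), $\mathcal S$ is spanned by the $A_i$ and the matrices $N\in\mathcal S$ with $Np=0$.

Let $W'$ be the $\mathbb K$-span of all $e_j$ and $A_ie_j$. Its dimension is at most $2m^2$, and (ii) shows that $\mathcal SW\subseteq W'$. Let $Q$ be the orthogonal projector onto the complement of $W'$. By (iii) and (ii),

$$
\|QA_iQ\|\le m,\qquad QNQ=0.
$$

**The attack.** Draw $x_0,x_1$ independently and put $z_k=T_kx_k$. An attacker holding one frame can sample the other privately. Define $\Delta\in\mathbb R^\ell$, $b\ge0$ and $y\in W$ by

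$$
\Delta_i=z_0^\dagger QA_iQz_0-z_1^\dagger QA_iQz_1,\qquad
b=\tfrac12\|\Delta\|^{1/2},\qquad
y=-\frac1{4b}\sum_i\Delta_ie_i,
$$

with $y=0$ if $\Delta=0$. Then $\|y\|=b$. The attacked frames are

$$
w_0=Qz_0+bp+y,\qquad w_1=Qz_1+bp-y.
$$

**The readouts coincide.** Let $A\in\mathcal S$. Since $A(bp\pm y)\in W'$, all cross terms with $Qz_k$ vanish. Therefore

$$
w_0^\dagger Aw_0-w_1^\dagger Aw_1
=z_0^\dagger QAQz_0-z_1^\dagger QAQz_1+4b\,(Ap,y).
$$

For $A=A_i$, the right side is $\Delta_i-\Delta_i=0$. For $A=N$, every term is zero. The difference thus vanishes on all of $\mathcal S$.

In particular, $w_0$ and $w_1$ have equal norms and equal readouts. The classifier treats them identically, so at least one is misclassified.

**The power used.** Fix $k$. The following four estimates bound the probability of exceeding the budget.

1. Apply Lemma 2 with $P=(\sqrt{P_*}+\varepsilon)^2<1$, for which $P-P_*\ge\varepsilon\sqrt P$. It gives $\|z_k-x_k\|\le(\sqrt{P_*}+\varepsilon)\|x_k\|$, except with probability $2\kappa\gamma/\varepsilon^2$.

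2. By (V) with $A=I$, we have $\|x_k\|\ge1/2$, except with probability $2\kappa\gamma$.

3. We have $\mathbb E\|(I-Q)z_k\|^2\le2m^2\gamma$. Hence $\|(I-Q)z_k\|\le\varepsilon$, except with probability $2m^2\gamma/\varepsilon^2$.

4. The independent vectors $z_0,z_1$ satisfy (V) with the same second moment $\omega$. Thus $\mathbb E\Delta_i=0$ and $\mathbb E\Delta_i^2\le2\kappa\gamma m^2$. It follows that $\|\Delta\|\le\varepsilon^2$, and hence $\|bp\pm y\|\le\varepsilon$, except with probability $2\kappa\gamma m^3/\varepsilon^4$.

When all four estimates hold,

$$
\|w_k-x_k\|\le(\sqrt{P_*}+\varepsilon)\|x_k\|+2\varepsilon
\le(\sqrt{P_*}+5\varepsilon)\|x_k\|.
$$

Since $\kappa\ge1$, $m\ge2$ and $\varepsilon\le1/4$, the four exceptional probabilities sum to at most $\beta=3\kappa\gamma m^3/\varepsilon^4$. Therefore

$$
R_0+R_1\ge\Pr[f(w_0)\ne0]+\Pr[f(w_1)\ne1]-2\beta\ge1-2\beta,
$$

and the robust accuracy is at most $1/2+\beta$. ∎
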